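\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of global wellposedness and scattering for the defocusing
energy-critical Schr\"odinger equation of fourth order in dimensions $d\geq9$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Miao, Xu and Zhao that finite energy
solutions of $iu_t+\Delta^2u=-|u|^{\frac8{d-4}}u$ in dimensions $d\geq9$ are
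global and scatter, with a spacetime bound depending only on the energy. The
only results on the equation that we quote are the linear estimates and local
wellposedness. The proof uses no profile decomposition, no stability theory and
no minimal counterexample.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
iu_t+\Delta^2u&=-F(u)\quad\text{in }\R\times\R^d,\\
u(0)&=u_0\in\dot H^2(\R^d),
\end{aligned}\right.
\end{equation}
where
\[
F(u)=|u|^{p-1}u,\qquad p=\frac{d+4}{d-4},\qquad q=p+1=\frac{2d}{d-4}.
\]
The conserved energy is
\[
E(u)=\int_{\R^d}\Big(\frac12|\Delta u|^2+\frac1q|u|^q\Big)dx.
\]
The problem is energy-critical: the transformations
\begin{equation}\label{sym}
u^{[t_0,x_0,N]}(t,x):=N^{-\frac{d-4}2}u(t_0+N^{-4}t,\,x_0+N^{-1}x)
\end{equation}
send solutions to solutions of the same energy.

\begin{definition}[Solutions]\label{def:sol}
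A solution on an interval $I$ is a function $u$ which belongs to
$C_t\dot H^2_x\cap L^{2p}_{t,x}$ on each compact subinterval and satisfies
\begin{equation}\label{duhamel}
u(t)=e^{i(t-t_0)\Delta^2}u(t_0)+i\int_{t_0}^te^{i(t-s)\Delta^2}F(u(s))\,ds
\qquad(t,t_0\in I).
\end{equation}
It has maximal lifespan if it has no extension to a larger interval.
\end{definition}

We prove the following theorem, due to C.~Miao, G.~Xu and L.~Zhao \cite{MXZ}.

\begin{theorem}\label{main}
Let $d\geq9$ and $E<\infty$. If $u:I\times\R^d\to\mathbb C$ is a
maximal-lifespan solution of \eqref{eq} with $E(u)\leq E$, then $I=\R$ and
\[
S_I(u):=\int_I\int_{\R^d}|u(t,x)|^{\frac{2(d+4)}{d-4}}dx\,dt\leq C(E)<\infty.
\]
Moreover $u$ scatters, that is, $e^{-it\Delta^2}u(t)$ converges in $\dot H^2$
as $t\to\pm\infty$.
\end{theorem}

The model for this result is the energy-critical equation of second order. In
the defocusing case J.~Bourgain \cite{B} and T.~Tao \cite{T1} treated radial
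data. The symmetry assumption was removed by J.~Colliander, M.~Keel,
G.~Staffilani, H.~Takaoka and T.~Tao \cite{CKSTT}, E.~Ryckman and M.~Visan
\cite{RV}, and M.~Visan \cite{V}. C.~E.~Kenig and F.~Merle \cite{KM} brought
concentration compactness to the problem, and R.~Killip and M.~Visan \cite{KV}
showed that in high dimensions the resulting minimal solutions have negative
regularity.

For \eqref{eq}, B.~Pausader \cite{P1} settled the radial case in all dimensions
$d\geq5$. We know of two approaches to general data. The proof in \cite{MXZ}
starts from the companion paper \cite{MXZ0}, where a profile decomposition and a
stability theorem yield a minimal blowup solution. This solution is almost
periodic and falls into one of three scenarios. These are then excluded one at a
time, by a fourth-order version of \cite{KV} and an interaction Morawetz
inequality. Pausader \cite{P2} treats $d=8$ by a similar reduction followed by a
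frequency-localized interaction Morawetz inequality, and notes that this method
extends to $d>8$.

Our proof replaces the minimal solution by a weak limit. Fix $E$, and let $P_N$,
$N\in2^{\mathbb Z}$, denote the Littlewood--Paley projections.

\begin{definition}[Limit solutions]
We write $w^n\to v$ if, for every $R>0$, the functions $w^n$ are defined on
$[-R,R]\times\R^d$ for large $n$ and
\[
\sup_{|t|\leq R}\|w^n(t)-v(t)\|_{L^2(|x|\leq R)}\longrightarrow0.
\]
We call $v$ a limit solution if $u^n\to v$ for some solutions $u^n$ of energy at
most $E$.
\end{definition}

\begin{definition}[Non-radiative limit solutions]
A limit solution $v$ is non-radiative if there is a constant $C_0$ such that
\begin{equation}\label{NR}
\|e^{i\tau\Delta^2}P_Nv(t)\|_{L^q}\leq\frac{C_0}{1+N^4|\tau|}
\qquad\text{for all }t,\tau\in\R,\ N\in2^{\mathbb Z}.
\end{equation}
\end{definition}

We never need to know that a limit solution is a solution in the sense of
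Definition \ref{def:sol}, that it conserves energy, or that its orbit is
precompact. Theorem \ref{main} follows from the next two statements.

\begin{theorem}[Reduction]\label{reduction}
Let $d\geq9$ and suppose that Theorem \ref{main} fails for the value $E$. Then
for every $\eta>0$ there is a non-radiative limit solution $v\neq0$ with
\begin{equation}\label{low}
\sup_{t\in\R}\|P_Nv(t)\|_{L^q}\leq\eta\qquad\text{for all }N<1.
\end{equation}
\end{theorem}

\begin{theorem}[Rigidity]\label{rigidity}
Let $d\geq9$. If $\eta=\eta(d,E)>0$ is small enough, then the only non-radiative
limit solution obeying \eqref{low} is $v=0$.
\end{theorem}

The simplification comes from a feature of the fourth-order flow. At a fixed
frequency $e^{it\Delta^2}$ disperses like $|t|^{-d/2}$, although scaling suggests
only $|t|^{-d/4}$. The energy controls $F(u)$ in $L^{q'}$, and from $L^{q'}$ to
$L^q$ the decay is $|t|^{-2}$, which is integrable. (For the second-order
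equation the corresponding rate is $|t|^{-1}$.) So the tail of the Duhamel
integral is uniformly small for every solution, minimal or not. This gives
\eqref{NR}, which is preserved by weak limits. The same decay shows that $v$ has
finite mass, with no derivative falling on $F$ and no case distinction in $d$.
One interaction virial estimate then shows that $v=0$. Its weight has a Jacobian
matrix that is nearly scalar, so its positivity reduces to the inequality
$2ab\leq a^2+b^2$. As in \cite{MXZ}, the constant $C(E)$ is not explicit.

Several ingredients are borrowed. Lemma \ref{bubble} is a form of Bourgain's
bubble lemma \cite{B}, and the device of discarding intervals on which the free
waves from the two endpoints are large is Tao's \cite{T1}; see also \cite{P1}.
Weak limits were combined with a Liouville theorem by Martel and Merle \cite{MM},
and \eqref{NR} is in the spirit of the weakly bound states of \cite{T2}.
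Rescaling to a locally lowest frequency comes from \cite{KTV,KV}. The weak
vanishing of dilates of a fixed function is used for the same purpose in
\cite{CH}. The Duhamel formula without linear term appears in \cite{TVZ}, and the
double Duhamel argument in \cite{CKSTT,T2}. The plan of first improving
integrability and then passing to $L^2$ is that of \cite{KV,MXZ}. Interaction
functionals \cite{CKSTT} with slowly varying cutoffs were used by Dodson \cite{D}
and by Dodson and Murphy \cite{DM}. For fourth-order equations, virial identities
make up for the lack of Galilean invariance in \cite{P3,PS,PX,IKN}, where they
are applied to solutions with precompact orbit.

Section 2 contains the notation and the quoted results, and Section 3 the local
conservation laws. Theorem \ref{reduction} is proved in Section 4. In Section 5
we derive the double Duhamel formula, and in Section 6 we use it to obtain
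negative regularity. Section 7 contains the virial estimate and the proof of
Theorem \ref{rigidity}.

\section{Notations and preliminaries}

From now on $d\geq9$, and all solutions have energy at most $E$. Constants in
$\lesssim$ and $O(\cdot)$ may depend on $d$, on $E$ and on Lebesgue exponents.
We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$,
$\langle t\rangle=(1+|t|^2)^{1/2}$ and $U(t)=e^{it\Delta^2}$. The symbol $\wto$
denotes weak convergence in $\dot H^2=\{f\in L^q:\Delta f\in L^2\}$.

Let $\varphi\in C_c^\infty(\R^d)$ be real, radial and equal to $1$ on the unit
ball. The operator $P_{\leq N}$ has symbol $\varphi(\xi/N)$, and
$P_N=P_{\leq N}-P_{\leq N/2}$. We abbreviate $f_N=P_Nf$, $f_{\leq N}=P_{\leq N}f$
and $f_{>N}=f-f_{\leq N}$. Frequencies $N,M$ are always dyadic. By energy
conservation and Sobolev embedding, solutions obey
\begin{equation}\label{energy}
\|\Delta u(t)\|_2+\|\nabla u(t)\|_{\frac{2d}{d-2}}+\|u(t)\|_q+\|F(u(t))\|_{q'}
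+N^2\|u_N(t)\|_2\lesssim1.
\end{equation}

For $|\sigma|<\frac{d-4}2$ define exponents by
\[
\frac d{q_\sigma}=\frac{d-4}2+\sigma,\qquad\frac d{r_\sigma}=\frac{d+4}2+\sigma.
\]
Thus $q_0=q$, $q_2=2$, $r_0=q'$ and $r_\sigma'=q_{-\sigma}$, and
$\|F(f)\|_{r_{p\sigma}}=\|f\|_{q_\sigma}^p$ when $p|\sigma|<\frac{d-4}2$. The
inequalities of Bernstein and H\"older read
\begin{equation}\label{BH}
\|f_N\|_{q_\tau}\lesssim N^{\sigma-\tau}\|f_N\|_{q_\sigma}\quad(\tau\leq\sigma),
\qquad
\|f\|_{q_\sigma}\leq\|f\|_2^{\frac\sigma2}\|f\|_q^{1-\frac\sigma2}
\quad(0\leq\sigma\leq2).
\end{equation}

\begin{lemma}[Dispersive estimates]
For $-2\leq\sigma<\frac{d-4}2$,
\begin{align}
\|U(t)P_Nf\|_{r_\sigma'}&\lesssim
N^{4+2\sigma}\langle N^4t\rangle^{-2-\sigma}\|f\|_{r_\sigma},\label{disp1}\\
\|U(t)P_Nf\|_q&\lesssim
N^{4+\sigma}\langle N^4t\rangle^{-2-\min(\sigma,0)}\|f\|_{r_\sigma}.\label{disp2}
\end{align}
\end{lemma}

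\begin{proof}
The Hessian of $|\xi|^4$ is nondegenerate away from the origin. By stationary
phase the kernel of $U(t)P_1$ is therefore $O(\langle t\rangle^{-d/2})$; see also
\cite{BKS}. Interpolation with the $L^2$ bound and rescaling give \eqref{disp1}.
For $\sigma\leq0$, \eqref{disp2} follows by applying Bernstein's inequality after
\eqref{disp1}. For $\sigma>0$, apply it first, to pass from $L^{r_\sigma}$ to
$L^{r_0}$, and then use \eqref{disp1} with $\sigma=0$.
\end{proof}

We measure solutions in the norm
\[
\|u\|_{X(J)}:=\|\nabla u\|_{L^2_tL_x^{\frac{2d}{d-6}}(J\times\R^d)},
\]
which is invariant under \eqref{sym}. The next two results are the ones we quote.

\begin{lemma}[Strichartz estimate, \cite{P1}]\label{strichartz}
If $iu_t+\Delta^2u=G$ on an interval $J\ni t_0$, then
\[
\|u\|_{X(J)}\lesssim\|\Delta u(t_0)\|_2
+\|\nabla G\|_{L^2_tL_x^{\frac{2d}{d+2}}(J\times\R^d)}.
\]
\end{lemma}

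This is \cite[Proposition 3.1]{P2} with $s=3$ and both admissible pairs equal to
$(2,\frac{2d}{d-2})$, followed by Sobolev embedding.

\begin{theorem}[Local theory, \cite{P1}; see also \cite{MXZ0,P2}]\label{lwp}
Each $u_0\in\dot H^2$ gives rise to a unique maximal-lifespan solution
$u:I\times\R^d\to\mathbb C$. It conserves energy, and $\|u\|_{X(J)}<\infty$ for
every compact $J\subset I$. If $S_I(u)<\infty$, then $I=\R$ and $u$ scatters.
\end{theorem}

By H\"older, Sobolev and \eqref{energy},
\begin{equation}\label{SX}
S_J(u)\leq\|u\|_{L^2_tL_x^{\frac{2d}{d-8}}}^2\|u\|_{L^\infty_tL^q_x}^{2p-2}
\lesssim\|u\|_{X(J)}^2.
\end{equation}
So Theorem \ref{main} amounts to a uniform bound for $\|u\|_{X(J)}$ on compact
intervals.

Part (i) of the next lemma is the refined Sobolev inequality of \cite{GMO}. We
recall its proof by Hedberg's method \cite{H}.

\begin{lemma}[Concentration]\label{conc}
{\rm(i)} If $\|\Delta f\|_2\lesssim1$ and $\|f_N\|_q\leq\eta$ for all $N>N_0$,
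then $\|f_{>N_0}\|_q\lesssim\eta^{4/d}$.

{\rm(ii)} If $f^n$ is bounded in $\dot H^2$ and $\inf_n\|P_1f^n\|_q>0$, then
there are points $x_n$ such that no subsequence of $f^n(\cdot+x_n)$ tends weakly
to zero.
\end{lemma}

\begin{proof}
(i) Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $N>N_0$ we
have $|f_N|\lesssim\min(N^{\frac{d-4}2}\eta,\,N^{-2}\mathcal M\Delta f)$. Summing
gives $|f_{>N_0}|\lesssim\eta^{4/d}(\mathcal M\Delta f)^{2/q}$, and $\mathcal M$
is bounded on $L^2$.

(ii) Since $P_1f^n$ is bounded in $L^2$, H\"older's inequality gives points $x_n$
with $\inf_n|P_1f^n(x_n)|>0$. The functional $f\mapsto P_1f(0)$ is bounded on
$\dot H^2$.
\end{proof}

\begin{lemma}[Compactness]\label{compact}
Limit solutions obey \eqref{energy}, the equation in \eqref{eq} in the sense of
distributions, and \eqref{duhamel}. Let $w^n$ be limit solutions, or solutions on
intervals whose endpoints tend to $\pm\infty$. Then along a subsequence
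$w^n\to v$, where $v$ is a limit solution, and $w^n(t)\wto v(t)$ for every $t$.
\end{lemma}

\begin{proof}
Suppose first that the $w^n$ are solutions. Since $L^{q'}\subset\dot H^{-2}$, the
equation bounds $\partial_tw^n$ in $\dot H^{-2}$. Interpolating with
\eqref{energy} gives $\|w^n(t)-w^n(s)\|_2\lesssim|t-s|^{1/2}$. The theorems of
Rellich and Arzel\`a--Ascoli provide a subsequence with $w^n\to v$. By
\eqref{energy}, for each $t$ we then have $w^n(t)\wto v(t)$, and
$F(w^n(t))\to F(v(t))$ weakly in $L^{q'}$. Hence \eqref{energy}, the equation and
\eqref{duhamel} pass to the limit.

The same argument now applies to a sequence of limit solutions. Its limit is
again a limit solution, by a diagonal argument.
\end{proof}

The class of limit solutions is invariant under \eqref{sym}. For dyadic $N$ these
transformations also preserve \eqref{NR}, with the same $C_0$, and
\begin{equation}\label{shift}
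\|P_Mv^{[t_0,x_0,N]}(t)\|_q=\|P_{MN}v(t_0+N^{-4}t)\|_q.
\end{equation}

\section{Local conservation laws}

One cutoff serves for both mass and momentum. Fix a smooth non-increasing
function $\chi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For
$0<\eps<1$ put
\[
\psi(x)=\chi(\eps\log|x|),\qquad h(x)=x\psi(x).
\]
Then $\psi\in C_c^\infty$ is even, equals $1$ for $|x|\leq e^{1/\eps}$, and
increases to $1$ as $\eps\downarrow0$. Moreover
\begin{equation}\label{cutoff}
|\nabla^k\psi|\lesssim\eps\langle x\rangle^{-k}\ \ (k=1,2,3),\qquad
\partial_jh_l=\delta_{jl}\psi+O(\eps),\qquad
|\nabla^{k+1}h|\lesssim\eps\langle x\rangle^{-k}\ \ (k=1,2).
\end{equation}
We shall use these bounds together with the Hardy--Rellich inequality
\begin{equation}\label{hardy}
\|\nabla^2f\|_2+\||x|^{-1}\nabla f\|_2+\||x|^{-2}f\|_2\lesssim\|\Delta f\|_2.
\end{equation}

Let $w$ be a solution or a limit solution, and let $\phi$ be real. Then
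\begin{equation}\label{massid}
\frac d{dt}\int\phi|w|^2=\int\phi_t|w|^2-\Phi(\phi,w),\qquad
\Phi(\phi,w):=2\im\int(2\nabla\phi\cdot\nabla\bar w+\bar w\Delta\phi)\Delta w.
\end{equation}
This holds, in time-integrated form, if $\phi\in C_c^\infty(\R^d)$. It also holds
if $w\in L_t^\infty H^2_x$ and $\phi\in C^1_tC^2_b$, where $C^2_b$ consists of the
functions with bounded continuous derivatives up to order two. Indeed, in either
case $w_t\in L^\infty_t\dot H^{-2}$ can be paired with
$\phi w\in L_t^\infty\dot H^2$. Differentiate $\int\phi|w_{\leq R}|^2$ and let
$R\to\infty$. The result is
\[
\int\phi_t|w|^2-2\im\int\big(\Delta w\,\Delta(\phi\bar w)+\phi|w|^q\big),
\]
which is the right-hand side of \eqref{massid}.

\begin{lemma}[Mass]\label{mass}
Let $w$ and $w^n$ be solutions or limit solutions.

{\rm(i)} The quantity $\|w(t)\|_2\in[0,\infty]$ does not depend on $t$.

{\rm(ii)} If $w^n(s_n)\wto0$ and $t_n-s_n$ is bounded, then $w^n(t_n)\wto0$.
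\end{lemma}

\begin{proof}
By \eqref{cutoff}, \eqref{hardy} and \eqref{massid},
\[
\Big|\int\psi|w(t)|^2-\int\psi|w(s)|^2\Big|\lesssim\eps|t-s|.
\]
Letting $\eps\downarrow0$ gives (i). In (ii), Rellich's theorem gives
$\int\psi|w^n(s_n)|^2\to0$, so
\[
\limsup_{n\to\infty}\int_{|x|\leq e^{1/\eps}}|w^n(t_n)|^2
\lesssim\eps\sup_n|t_n-s_n|.
\]
As $\eps$ is arbitrary, $w^n(t_n)\to0$ in $L^2_{\rm loc}$, and hence
$w^n(t_n)\wto0$.
\end{proof}

For a solution or limit solution $w$, define
\[
m_w(t,y):=\int h(x-y)\cdot\im(w\nabla\bar w)(t,x)\,dx.
\]
By \eqref{energy}, $w\nabla\bar w$ is bounded in $L^{\frac d{d-3}}$, so
$\|m_w(t)\|_{C^2_b}\leq C_\eps$ uniformly in $w$ and $t$.

\begin{lemma}[Momentum]\label{momentum}
If $u$ is a solution, then $m_u\in C^1_tC^2_b$ and, uniformly in $t$ and $y$,
\[
\partial_tm_u(t,y)=4\int\psi(x-y)\big(|\Delta u|^2+|u|^q\big)dx+O(\eps).
\]
\end{lemma}

\begin{proof}
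Take $y=0$ and let $A=2h\cdot\nabla+\dv h$, an antisymmetric operator.
Integration by parts gives
\begin{equation}\label{momid}
\begin{aligned}
\partial_tm_u&=-\im\int\bar u_t\,Au
=\re\int\big(\Delta^2\bar u+\overline{F(u)}\big)Au\\
&=\re\int\Delta\bar u\,[\Delta,A]u+\frac4d\int(\dv h)|u|^q.
\end{aligned}
\end{equation}
Here we used $q\re(\overline{F(u)}\nabla u)=\nabla|u|^q$ and $1-\frac2q=\frac4d$.
The commutator is
\[
[\Delta,A]u=4\sum_{j,l}\partial_jh_l\,\partial_j\partial_lu
+2(\Delta h+\nabla\dv h)\cdot\nabla u+(\Delta\dv h)u.
\]
To justify \eqref{momid}, compute with $u_{\leq R}$, whose equation contains
$P_{\leq R}F(u)$ in place of $F(u)$. Then integrate in time and let $R\to\infty$.
The linear term converges because $u\in C_t\dot H^2$. The nonlinear term converges
because $\|u\|_{X(J)}<\infty$ and $h$ has compact support, so that
$Au_{\leq R}\to Au$ in $L^2_tL^q_x(J\times\R^d)$ for compact $J$.

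For general $y$, the last line of \eqref{momid} is a sum of convolutions of test
functions with functions in $C_tL^r_x$, $r\geq1$. Hence $m_u\in C^1_tC^2_b$.
Finally, \eqref{cutoff} and \eqref{hardy} give $\dv h=d\psi+O(\eps)$ and
$\|[\Delta,A]u-4\psi\Delta u\|_2\lesssim\eps$.
\end{proof}

\section{Reduction to non-radiative solutions}

In this section we prove Theorem \ref{reduction} by taking two successive limits.
The first removes the radiation and the second makes the low frequencies small.

\begin{lemma}[Existence of a bubble]\label{bubble}
There are $\eta_0,L>0$, depending only on $d$ and $E$, with the following
property. If $u$ is a solution on a compact interval $J$ and $\|u\|_{X(J)}\geq L$,
then $\|u_N(t)\|_q>\eta_0$ for some $t\in J$ and some $N\geq|J|^{-1/4}$.
\end{lemma}

\begin{proof}
Let $N_0$ be the largest dyadic number below $|J|^{-1/4}$, and suppose that
$\|u_N(t)\|_q\leq\eta_0$ for all $t\in J$ and $N>N_0$. We have
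\[
|\nabla F(u)|\lesssim\big(|u_{>N_0}|^{p-1}+|u_{\leq N_0}|^{p-1}\big)|\nabla u|.
\]
Lemma \ref{strichartz}, H\"older, Lemma \ref{conc}(i) and Bernstein give
\begin{align*}
\|u\|_{X(J)}&\lesssim1+\|u_{>N_0}\|_{L^\infty_tL^q_x}^{p-1}\|u\|_{X(J)}
+|J|^{\frac12}\|u_{\leq N_0}\|_{L^\infty_tL^{2q}_x}^{p-1}
\|\nabla u\|_{L^\infty_tL_x^{\frac{2d}{d-2}}}\\
&\lesssim1+\eta_0^{\frac{4(p-1)}d}\|u\|_{X(J)}+|J|^{\frac12}N_0^2.
\end{align*}
The last term is at most $1$, and $\|u\|_{X(J)}$ is finite. So
$\|u\|_{X(J)}\lesssim1$ if $\eta_0$ is small, and it suffices to take $L$ larger
than this bound.
\end{proof}

\begin{proposition}\label{first}
If Theorem \ref{main} fails for the value $E$, then there is a nonzero
non-radiative limit solution.
\end{proposition}

\begin{proof}
By Theorem \ref{lwp} and \eqref{SX}, there are solutions $u^n$ on compact
intervals $[a_n,b_n]$ with $\|u^n\|_{X([a_n,b_n])}\geq L\sqrt n$. The free waves
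\[
f^n(t)=U(t-a_n)u^n(a_n),\qquad g^n(t)=U(t-b_n)u^n(b_n)
\]
are bounded in $X(\R)$ by Lemma \ref{strichartz}. The square of the $X$ norm is
additive over intervals. So we can cut $[a_n,b_n]$ into $n$ intervals on each of
which $u^n$ has norm at least $L$, and one of these, say $J_n$, satisfies
\begin{equation}\label{quiet}
\|f^n\|_{X(J_n)}+\|g^n\|_{X(J_n)}\lesssim n^{-1/2}.
\end{equation}
Apply Lemma \ref{bubble} on $J_n$, and use \eqref{sym} to move the resulting pair
$(t,N)$ to $(0,1)$. After a translation given by Lemma \ref{conc}(ii), we may
assume that
\begin{equation}\label{nonzero}
0\in J_n,\qquad|J_n|\geq1,\qquad
\text{no subsequence of $u^n(0)$ tends weakly to zero.}
\end{equation}

Passing to a subsequence, all $J_n$ contain a fixed interval $J$ of length $1/2$.
The map $f\mapsto U(\cdot)f$ from $\dot H^2$ to $X(J)$ is bounded and injective.
By \eqref{quiet}, zero is therefore the only weak limit point of $f^n(0)$ and of
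$g^n(0)$. Since $U$ is a strongly continuous unitary group on $\dot H^2$,
\begin{equation}\label{freezero}
f^n(t_n)\wto0\quad\text{and}\quad g^n(t_n)\wto0
\qquad\text{for every bounded sequence }t_n.
\end{equation}
If $a_n$ were bounded along a subsequence, then $u^n(a_n)=f^n(a_n)\wto0$ along
it, and Lemma \ref{mass}(ii) would contradict \eqref{nonzero}. Thus
$a_n\to-\infty$, and likewise $b_n\to+\infty$. By Lemma \ref{compact} and
\eqref{nonzero}, a subsequence converges to a limit solution $v\neq0$.

Fix $t$, $N$ and $\tau\geq0$. For large $n$, Duhamel's formula reads
\[
U(\tau)P_Nu^n(t)-P_Nf^n(t+\tau)=i\int_{a_n}^tU(t+\tau-s)P_NF(u^n(s))\,ds.
\]
By \eqref{energy} and \eqref{disp2} with $\sigma=0$, the $L^q$ norm of the
right-hand side is at most a constant times
\[
\int_\tau^\infty N^4\langle N^4s\rangle^{-2}ds\lesssim\frac1{1+N^4\tau}.
\]
By \eqref{freezero}, the left-hand side converges weakly in $L^q$ to
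$U(\tau)P_Nv(t)$. This proves \eqref{NR} for $\tau\geq0$. For $\tau<0$ use $b_n$
and $g^n$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $w$ be given by Proposition \ref{first}. Applying \eqref{sym} and decreasing
$\eta$, we may assume that $\|P_1w(0)\|_q>\eta$. For each integer $k\geq1$ let
\[
B_k=\{(t,N):\ \|P_Nw(t)\|_q>\eta,\ N^4|t|\leq k\}.
\]
This set contains $(0,1)$.

We claim that $N$ is bounded away from zero on $B_k$. Otherwise take
$(t_n,N_n)\in B_k$ with $N_n\to0$. By \eqref{shift} and Lemma \ref{conc}(ii), we
can choose $x_n$ so that $w^n=w^{[0,x_n,N_n]}$ satisfies
$w^n(N_n^4t_n)\not\wto0$. On the other hand
\[
w^n(0)=N_n^{-\frac{d-4}2}w(0,x_n+N_n^{-1}\,\cdot\,)\wto0.
\]
Indeed, if $w(0)$ is replaced by $f\in C_c^\infty$, this function has $L^2$ norm
$N_n^2\|f\|_2\to0$, and $C_c^\infty$ is dense in $\dot H^2$. Since
$N_n^4|t_n|\leq k$, this contradicts Lemma \ref{mass}(ii).

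We may therefore choose $(t_k,N_k)\in B_k$ with the least possible frequency. If
$N\leq N_k/2$ and $N_k^4|t-t_k|\leq k$, then $N^4|t|\leq2k/16\leq k$, and so
$\|P_Nw(t)\|_q\leq\eta$ by minimality. Thus $v^k=w^{[t_k,x_k,N_k]}$ satisfies
\[
\|P_1v^k(0)\|_q>\eta,\qquad
\|P_Nv^k(t)\|_q\leq\eta\quad\text{for }N<1,\ |t|\leq k.
\]
Choose $x_k$ by Lemma \ref{conc}(ii), and let $v$ be a limit given by Lemma
\ref{compact}. Then $v\neq0$. All $v^k$ obey \eqref{NR} with the same constant,
so $v$ obeys \eqref{NR} and \eqref{low} by weak lower semicontinuity of the
$L^q$ norm.
\end{proof}

\section{Double Duhamel formula}

\begin{lemma}\label{nowaste}
If $v$ is a non-radiative limit solution, then for all $t$ and $N$
\[
v_N(t)=\lim_{T\to\pm\infty}i\int_T^tU(t-s)P_NF(v(s))\,ds,
\]
both strongly in $L^q$ and weakly in $L^2$.
\end{lemma}

\begin{proof}
By \eqref{duhamel}, the difference between $v_N(t)$ and the integral term is
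$U(t-T)v_N(T)$. This tends to zero in $L^q$ by \eqref{NR}, and it is bounded in
$L^2$ by \eqref{energy}.
\end{proof}

Using this formula once gives an $L^q$ estimate, and using it twice gives an
$L^2$ estimate.

\begin{corollary}
Let $v$ be a non-radiative limit solution. If $0<p\sigma<1$, then
\begin{equation}\label{single}
\|v_N\|_{L^\infty_tL^q_x}\lesssim
N^{-p\sigma}\|v_{\leq N}\|_{L^\infty_tL_x^{q_{-\sigma}}}^p
+N^{p\sigma}\|v_{>N}\|_{L^\infty_tL_x^{q_\sigma}}^p.
\end{equation}
If $0<p\sigma<\frac{d-4}2$, then
\begin{equation}\label{double}
\|v_N(t)\|_2\lesssim N^{p\sigma-2}\int_\R\langle s\rangle^{-1-\frac{p\sigma}2}
\|v(t+N^{-4}s)\|_{q_\sigma}^p\,ds.
\end{equation}
\end{corollary}

\begin{proof}
Write $F(v)=G_-+G_+$, where $G_-$ is the restriction of $F(v)$ to the set where
$|v_{\leq N}|\geq|v_{>N}|$. Then $|G_-|\leq2^p|v_{\leq N}|^p$ and
$|G_+|\leq2^p|v_{>N}|^p$. Insert this in Lemma \ref{nowaste}, and apply
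\eqref{disp2} to $G_\pm$ with parameter $\pm p\sigma$. Both time integrals
converge because $p\sigma<1$, and \eqref{single} follows.

For \eqref{double} we may take $t=0$. Put
$g(s)=\|F(v(s))\|_{r_{p\sigma}}=\|v(s)\|_{q_\sigma}^p$. In the inner product of
$v_N(0)$ with itself, represent one factor from the future and the other from the
past, taking the two weak limits in succession. By \eqref{disp1},
\begin{align*}
\|v_N(0)\|_2^2&\leq\int_0^\infty\!\!\int_{-\infty}^0
\big|\big(U(s'-s)P_N^2F(v(s)),F(v(s'))\big)_{L^2}\big|\,ds'\,ds\\
&\lesssim N^{4+2p\sigma}\int_0^\infty\!\!\int_{-\infty}^0
\langle N^4(s-s')\rangle^{-2-p\sigma}g(s)g(s')\,ds'\,ds.
\end{align*}
For $s'\leq0\leq s$ we have
$\langle N^4(s-s')\rangle^2\geq\langle N^4s\rangle\langle N^4s'\rangle$. The
double integral is therefore at most
$\big(\int_\R\langle N^4s\rangle^{-1-p\sigma/2}g(s)\,ds\big)^2$, and a change of
variable gives \eqref{double}.
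\end{proof}

\section{Negative regularity}

Since $p>1$ and $d>8$, we can fix a number $\sigma_*$ with
\begin{equation}\label{star}
0<\sigma_*<2,\qquad2<p\sigma_*<\frac{d-4}2.
\end{equation}
This choice is what confines the argument to $d\geq9$.

\begin{theorem}[Negative regularity]\label{negative}
If $\eta=\eta(d,E)$ is small enough, then every non-radiative limit solution
obeying \eqref{low} satisfies
\[
\|v_N\|_{L^\infty_tL^2_x}\lesssim\min(N^{p\sigma_*-2},N^{-2})
\qquad\text{for all }N.
\]
In particular $\sum_N\|v_N\|_{L^\infty_tL^2_x}<\infty$ and
$v\in L^\infty_tH^2_x$.
\end{theorem}

Set $A_N=\|v_N\|_{L^\infty_tL^q_x}$, so that $A_N\lesssim1$. By \eqref{energy}
and \eqref{BH}, for $0<\sigma\leq1$,
\begin{equation}\label{pieces}
\|v_M\|_{L^\infty_tL_x^{q_{-\sigma}}}\lesssim M^\sigma A_M,\qquad
\|v_M\|_{L^\infty_tL_x^{q_\sigma}}\lesssim M^{-\sigma}A_M^{1-\frac\sigma2}.
\end{equation}
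We first improve the smallness in \eqref{low} to decay at some rate.

\begin{lemma}\label{gain}
Under the hypotheses of Theorem \ref{negative}, $A_N\lesssim N^\delta$ for some
$\delta=\delta(d)>0$.
\end{lemma}

\begin{proof}
Fix $0<\sigma<1/p$ so small that $\kappa:=p(1-\frac\sigma2)>1$. Let
$\delta=p\sigma/2$ and $\omega(N,M)=\min(N/M,M/N)$. By \eqref{single} and
\eqref{pieces},
\[
A_N\lesssim\Big(\sum_M\omega(N,M)^\sigma A_M^{1-\frac\sigma2}\Big)^p
\lesssim\sup_M\omega(N,M)^\delta A_M^\kappa.
\]
Let $A_N^*=\sup_M\omega(N,M)^\delta A_M$, so that $A_N\leq A_N^*\lesssim1$. Since
$\omega(N,M)\omega(M,M')\leq\omega(N,M')$, the last estimate implies
\[
A_N^*\lesssim\sup_M\omega(N,M)^\delta A_M^\kappa.
\]
For $N<1$, separate the frequencies $M<1$, where \eqref{low} applies, from the
frequencies $M\geq1$. This gives
\[
A_N^*\lesssim\eta^{\kappa-1}A_N^*+N^\delta.
\]
For small $\eta$ the first term can be absorbed. The case $N\geq1$ is trivial.
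\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
By \eqref{pieces} and Lemma \ref{gain}, the norms
$\|v_M\|_{L^\infty_tL_x^{q_\sigma}}$ are summable in $M$ when $\sigma>0$ is small.
So $\|v\|_{L^\infty_tL_x^{q_\sigma}}\lesssim1$ for some $\sigma\in(0,\sigma_*]$.
Whenever this holds, \eqref{double} and \eqref{energy} give
\begin{equation}\label{step}
\|v_N\|_{L^\infty_tL^2_x}\lesssim\min(N^{p\sigma-2},N^{-2}).
\end{equation}
By Bernstein's inequality,
$\|v_N\|_{L^\infty_tL_x^{q_\tau}}\lesssim\min(N^{p\sigma-\tau},N^{-\tau})$ for
$0<\tau<\min(p\sigma,2)$, and this is summable. We may thus replace $\sigma$ by
$\min(\frac{p+1}2\sigma,\sigma_*)$. After finitely many steps we reach
$\sigma=\sigma_*$, and then \eqref{step} is the assertion.
\end{proof}

\section{Interaction virial estimate}

\begin{proposition}\label{virial}
Let $v\in L^\infty_tH^2_x$ be a limit solution, and let
\[
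\Omega(t)=\iint_{|x-y|\leq1}|v(t,x)|^q|v(t,y)|^2\,dx\,dy.
\]
Then $\frac1T\int_0^T\Omega(t)\,dt\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\|v\|_{L^\infty_tH^2_x}$. Put
\[
K(t)=\iint\psi(x-y)|\Delta v(t,x)|^2|v(t,y)|^2\,dx\,dy.
\]
Take solutions $u^n\to v$, and apply \eqref{massid} on $[0,T]$ with $w=v$ and
$\phi=m_{u^n}$. Lemma \ref{momentum} gives
\[
4\int_0^T\!\!\iint\psi(x-y)\big(|\Delta u^n|^2+|u^n|^q\big)(x)\,|v(y)|^2
\,dx\,dy\,dt
\leq\int_0^T\Phi(m_{u^n},v)\,dt+C\eps T+C_\eps.
\]
For each $t$ we have $u^n(t)\to v(t)$ in $L^2_{\rm loc}$ and
$\nabla u^n(t)\to\nabla v(t)$ weakly in $L^2_{\rm loc}$. Hence the first two
$y$-derivatives of $m_{u^n}$ converge pointwise and boundedly to those of $m_v$.
We use dominated convergence on the right. On the left we use weak lower
semicontinuity of the $x$-integral, followed by Fatou's lemma in $(t,y)$. Since
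$\psi=1$ on the unit ball, we obtain
\begin{equation}\label{limitvirial}
4\int_0^T(K+\Omega)\,dt\leq\int_0^T\Phi(m_v,v)\,dt+C\eps T+C_\eps.
\end{equation}

We claim that $|\Phi(m_v,v)|\leq4K+C\eps$ at each time. By \eqref{cutoff} and the
bound $\|v\nabla\bar v\|_1\lesssim1$,
\[
\nabla m_v(y)=-\int\psi(x-y)\im(v\nabla\bar v)(x)\,dx+O(\eps),\qquad
\Delta m_v=O(\eps).
\]
Therefore, using $2ab\leq a^2+b^2$ and the evenness of $\psi$,
\begin{align*}
|\Phi(m_v,v)|&\leq4\iint\psi(x-y)\,|v(x)||\Delta v(y)|\cdot
|\nabla v(x)||\nabla v(y)|\,dx\,dy+C\eps\\
&\leq2K+2\iint\psi(x-y)|\nabla v(x)|^2|\nabla v(y)|^2\,dx\,dy+C\eps.
\end{align*}
In the last integral substitute
$|\nabla v|^2=\dv\re(\bar v\nabla v)-\re(\bar v\Delta v)$, first in $x$ and then
in $y$. The divergence terms contribute $O(\eps)$, because $\nabla\psi=O(\eps)$.
What remains is at most
\[
\iint\psi(x-y)\,|v(x)||\Delta v(y)|\cdot|v(y)||\Delta v(x)|\,dx\,dy\leq K.
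\]
This proves the claim.

The terms involving $K$ in \eqref{limitvirial} now cancel, leaving
\[
\frac4T\int_0^T\Omega\,dt\leq C\eps+\frac{C_\eps}T.
\]
Let $T\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
By Theorem \ref{negative}, $v$ is bounded in $H^2$, so Proposition \ref{virial}
applies. Let $\mu=q_{\sigma_*}$, which lies in $(2,q)$ by \eqref{star}. We first
bound $\|v(t)\|_\mu$ by a power of $\Omega(t)$, as in the vanishing lemma of
Lions \cite{L}. Tile $\R^d$ by cubes $Q$ of diameter $1$. H\"older's inequality
gives
\[
\|v\|_{L^2(Q)}^{q+2}\lesssim\|v\|_{L^q(Q)}^q\|v\|_{L^2(Q)}^2\leq\Omega,\qquad
\|v\|_{L^\mu(Q)}\lesssim\|v\|_{L^2(Q)}^{\sigma_*/2}.
\]
Sobolev embedding on each cube gives
\[
\|v\|_\mu^\mu\leq\sup_Q\|v\|_{L^\mu(Q)}^{\mu-2}\sum_Q\|v\|_{L^\mu(Q)}^2
\lesssim\sup_Q\|v\|_{L^\mu(Q)}^{\mu-2}\,\|v\|_{H^2}^2.
\]
Since $\Omega$ is bounded, it follows that
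$\|v(t)\|_\mu^p\lesssim\Omega(t)^\beta$ for some $\beta\in(0,1]$. By Proposition
\ref{virial} and Jensen's inequality, the averages of the bounded function
$\|v(t)\|_\mu^p$ over $[0,T]$ tend to zero. The same is then true of each of its
time translates.

Average \eqref{double}, with $\sigma=\sigma_*$, over $t\in[0,T]$. Dominated
convergence in $s$ gives
\[
\frac1T\int_0^T\|v_N(t)\|_2\,dt\longrightarrow0\qquad\text{for every }N.
\]
By Lemma \ref{mass}(i), for any $t_0\in\R$,
\[
\|v(t_0)\|_2=\frac1T\int_0^T\|v(t)\|_2\,dt
\leq\sum_N\frac1T\int_0^T\|v_N(t)\|_2\,dt.
\]
Theorem \ref{negative} allows us to let $T\to\infty$ term by term. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for some $E$, and take $\eta$ from Theorem
\ref{rigidity}. Theorem \ref{reduction} then gives a nonzero non-radiative limit
solution obeying \eqref{low}, which contradicts Theorem \ref{rigidity}.
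\end{proof}

\end{document}
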